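# Skyrmion-crystal ground states in spin-orbit coupled Bose-Einstein condensates with contact interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a homogeneous Rashba condensate with only contact interactions can spontaneously form a vortex lattice with a nonzero topological charge per unit cell. For spin-½ atoms with unequal couplings and for antiferromagnetic spin-1 atoms, both with or without a Zeeman field, we minimize the interaction energy over all superpositions on the Rashba ring. There are exactly three phases: a plane wave, a stripe, and a square lattice of singular vortices. For spin ½ the third phase is the square skyrmion crystal that Xu, Kobayashi, and Ueda predicted from symmetry but did not find among ground states. In a periodic box at weak coupling, we prove that the Gross-Pitaevskii ground state in this phase has an exact gauge-spin-space rotation symmetry. Its charge is exactly $\pm2$ per cell for spin ½, and is nonzero but unquantized for spin 1. The leading-order energy and the local square pattern are established uniformly in the system size.

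## I. Introduction

Skyrmion crystals are periodic spin textures with a nonzero topological charge in each unit cell, and are well known in chiral magnets [1]. Synthetic spin-orbit (SO) coupling [2] raises the question of whether a Bose-Einstein condensate (BEC) can form one as its ground state.

Xu, Kobayashi, and Ueda [3], building on Ref. [4], classified the vortices of trapped Rashba BECs by their combined gauge, spin, and space rotation symmetries. Every ground-state lattice they obtained had zero charge. Their classification also produced a square and a hexagonal spin-½ skyrmion crystal, but only as trial wave functions.

For homogeneous spin-½ and spin-1 gases with contact interactions, the established phases on the Rashba ring are the plane wave and the stripe [5]. Mean-field studies with a Zeeman term [6,7] used one- and two-wave ansätze. Wen *et al.* [6], who considered weak spin-dependent interactions, found symmetric states with three or more waves to be unfavorable. Lattices are known for spin 2 [8] and for dipolar interactions [9], and as metastable states in the continuum [10]. The closest results to ours are the supersolids with skyrmion-type textures that Han *et al.* obtained numerically with long-range soft-core interactions [11].

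Here we prove that contact interactions suffice, without a trap, an optical lattice, or rotation. We extend the model of Ref. [3] by breaking time reversal, through unequal intraspin couplings or a Zeeman field. Our treatment differs from the earlier ones in that it assumes neither the number of waves, nor their directions, nor any symmetry. The symmetry and the vortex cores follow from energy minimization. All results are within Gross-Pitaevskii (GP) theory.

Section II defines the model, and Sec. III relates the charge to the vortex cores. Section IV solves the minimization on the Rashba ring. Section V treats the full GP functional, and Sec. VI concludes.

## II. Model Hamiltonian

We consider spin $F=\frac12$ or $1$ in the plane $\boldsymbol\rho=(x,y)$, with $\hbar$ and the mass set to one. The single-particle Hamiltonian is

$$H_0=\frac{\mathbf p^2}{2}+\frac1F\left[v(p_xF_x+p_yF_y)-hF_z\right],\qquad |h|<v^2 .\tag{1}$$

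Define $\vartheta\in(0,\pi)$ by $\cos\vartheta=h/v^2$, and put $c=\cos(\vartheta/2)$ and $s=\sin(\vartheta/2)$. The lowest band, $k^2/2-\sqrt{v^2k^2+h^2}$, takes its minimum $\epsilon_0$ on the ring $k=v\sin\vartheta$. We choose the unit of length so that this radius is one. The spinor at azimuth $\varphi$ on the ring is

$$\zeta(\varphi)=\begin{cases}(c,\,-se^{i\varphi})^T,&F=\frac12,\\ (c^2,\,-\sqrt2\,cs\,e^{i\varphi},\,s^2e^{2i\varphi})^T,&F=1.\end{cases}\tag{2}$$

With $n=\psi^\dagger\psi$, the contact interaction is

$$W(\psi)=\begin{cases}g_{\uparrow\uparrow}n_\uparrow^2+g_{\downarrow\downarrow}n_\downarrow^2+2g_{\uparrow\downarrow}n_\uparrow n_\downarrow,&F=\frac12,\\ \alpha n^2+\beta|\psi^\dagger\mathbf F\psi|^2,&F=1.\end{cases}\tag{3}$$

For spin ½ we write

$$G_\uparrow=g_{\uparrow\uparrow}c^4,\qquad G_\downarrow=g_{\downarrow\downarrow}s^4,\qquad G_\times=2g_{\uparrow\downarrow}c^2s^2 .$$

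For spin 1 we take $\alpha,\beta>0$, normalize $\alpha+\beta=1$, and write $\sigma=\sin^2\vartheta$. Passing to the time-reversed model if necessary, we assume $G_\uparrow\ge G_\downarrow$ for spin ½ and $h\ge0$ for spin 1. Time reversal changes the sign of the topological charge.

A ground state is a minimizer of

$$\mathcal E[\psi]=T+\lambda\langle W(\psi)+\mu n^3\rangle,\qquad T=\langle\psi^\dagger(H_0-\epsilon_0)\psi\rangle,\tag{4}$$

subject to $\langle n\rangle=1$, in a periodic square box of side $2\pi L$ with $L$ a positive integer. Brackets denote spatial averages, and $\|f\|_p=\langle|f|^p\rangle^{1/p}$. The parameter $\lambda>0$ sets the interaction strength. The three-body repulsion $\mu\ge0$ is needed only for the thermodynamic limit in Sec. V B, and may otherwise be set to zero.

By a *copy* of a state we mean its image under gauge transformations, translations, and the spin-space rotations $\mathcal C_z(\theta)=e^{-i\theta(L_z+F_z)}$.

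## III. Symmetry and topological charge of vortices

Let $\mathbf v=\mathrm{Im}(\psi^\dagger\nabla\psi)/n$. Following Ref. [3], we define the charge of a unit cell by

$$Q=\frac1{2\pi}\iint_{\rm uc}(\nabla\times\mathbf v)_z\,dx\,dy,\tag{5}$$

where shrinking discs around the zeros of $\psi$ are excluded. For spin ½, the Mermin-Ho relation [12] identifies $Q$ with the skyrmion number of $\mathbf S=\psi^\dagger\boldsymbol\sigma\psi/n$.

Since $\mathbf v$ is periodic, the cell boundary does not contribute in Stokes' theorem, and

$$Q=-\sum_{\text{zeros }p}\Gamma_p,\qquad \Gamma_p=\lim_{\rho\to0}\frac1{2\pi}\oint_{|\boldsymbol\rho-p|=\rho}\mathbf v\cdot d\boldsymbol\ell .\tag{6}$$

A nonzero charge therefore requires singular vortices, at which all spin components vanish.

Such a vortex is enforced by the combined symmetry

$$\mathcal G=e^{i\kappa\pi/2}\,\mathcal C_z(\pi/2),\qquad\kappa=F+1 .\tag{7}$$

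With $w=x+iy$, invariance under $\mathcal G$ means $\psi_M(iw)=i^{\kappa-M}\psi_M(w)$ for each spin component $M$. The Taylor expansion of a $C^2$ invariant state is thus

$$\psi=(Aw,\,0)^T+O(\rho^2)\quad\text{or}\quad\psi=(Aw,\,0,\,B\bar w)^T+O(\rho^2),\tag{8}$$

for $F=\frac12$ and $F=1$, respectively. If $A\ne0$, the zero is isolated, and

$$\Gamma=1\quad(F=\tfrac12),\qquad \Gamma=\frac{|A|^2-|B|^2}{|A|^2+|B|^2}\quad(F=1).\tag{9}$$

For spin ½, $\mathbf S$ extends continuously to the core, where it points along $+z$.

## IV. Ground states on the Rashba ring

### A. Three phases

A *ring state* is a finite sum

$$\psi=\sum_j a_je^{i\mathbf k_j\cdot\boldsymbol\rho}\zeta(\varphi_j),\qquad\mathbf k_j=(\cos\varphi_j,\sin\varphi_j),\tag{10}$$

with arbitrary distinct directions. It need not be periodic. We write $E(a)$ for the average of $W(\psi)$ over the plane, and $N=\sum_j|a_j|^2$.

Three states with $N=1$ will appear. The plane wave $\psi_P$ has a single term. The stripe $\psi_S$ has two opposite waves with amplitudes $1/\sqrt2$. The square lattice $\psi_\square$ has $\varphi_j=j\pi/2$ and $a_j=i^{j-1}/2$ for $j=0,\dots,3$, so that

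$$\psi_\square=\begin{pmatrix}c(\sin x+i\sin y)\\ is(\cos x-\cos y)\end{pmatrix}\quad\text{or}\quad\begin{pmatrix}c^2(\sin x+i\sin y)\\ i\sqrt2\,cs(\cos x-\cos y)\\ s^2(\sin x-i\sin y)\end{pmatrix}.\tag{11}$$

For $F=\frac12$ and $h=0$, this is the square skyrmion crystal of Ref. [3]. In all cases $\psi_\square$ is invariant under $\mathcal G$ and satisfies

$$\psi(x+\pi,y\pm\pi)=-\psi(x,y).\tag{12}$$

Its zeros in a $2\pi\times2\pi$ cell are $(0,0)$ and $(\pi,\pi)$.

The interaction energies of the three states, obtained from Eq. (16) below, are as follows.

| | spin ½ | spin 1 |
|---|---|---|
| $E_P$ | $G_\uparrow+G_\downarrow+G_\times$ | $1$ |
| $E_S$ | $(3G_\uparrow+3G_\downarrow+G_\times)/2$ | $1+\sigma^2(\cot^4\vartheta-2\beta)/2$ |
| $E_\square$ | $(5G_\uparrow+9G_\downarrow+3G_\times)/4$ | $1+\sigma^2(\cot^4\vartheta+1-5\beta)/4$ |

Let $E_*=\min(E_P,E_S,E_\square)$, and put $\delta_i=E_i-E_*$ for $i=P,S,\square$. We assume throughout that $E_*>0$, so that the compressibility is positive. For spin 1 this is automatic.

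**Theorem 1.** *Every ring state satisfies $E(a)\ge E_*N^2$. If only one of the three energies equals $E_*$, the minimizers with $N=1$ are exactly the copies of the corresponding state.*

Comparing the table entries, the square lattice is strictly lowest precisely when

$$G_\uparrow+5G_\downarrow<G_\times<G_\uparrow-3G_\downarrow\qquad(F=\tfrac12),\tag{13}$$

$$\alpha<\cot^4\vartheta<4\beta-\alpha\qquad(F=1).\tag{14}$$

We call these regions the *square phase*. Outside them, the plane wave and the stripe are separated by $G_\times=G_\uparrow+G_\downarrow$ for spin ½ and by $\cot^4\vartheta=2\beta$ for spin 1. The latter boundary agrees with Ref. [6].

Region (13) requires $g_{\downarrow\downarrow}<0$, but the attraction can be arbitrarily weak and no Zeeman field is needed. (Self-interactions of opposite signs have been studied for solitons in Ref. [13].) For example, $h=0$ and $(g_{\uparrow\uparrow},g_{\uparrow\downarrow},g_{\downarrow\downarrow})=(4,2,-1)$ give $(E_P,E_S,E_\square)=(28,26,23)/16$.

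Region (14) is nonempty whenever $\beta>\alpha/2$, and there $W$ is positive definite. For example, $\alpha=\beta$ and $\vartheta=\pi/4$ give $E_P=E_S=1$ and $E_\square=31/32$.

### B. An identity for the energy

Write $W=(\psi\otimes\psi)^\dagger\hat g\,(\psi\otimes\psi)$, where the Hermitian operator $\hat g$ conserves the total $F_z$. Let $\zeta\vee\zeta'=(\zeta\otimes\zeta'+\zeta'\otimes\zeta)/2$, and let $U(\theta)$ be the quadratic form of $\hat g$ on $\zeta(0)\vee\zeta(\theta)$.

For opposite momenta we expand

$$\zeta(\varphi)\vee\zeta(\varphi+\pi)=\sum_{q=0,2,\dots,4F}e^{iq\varphi}e_q,\qquad b_q=e_q^\dagger\hat g\,e_q .$$

Only even $q$ occur because the left-hand side has period $\pi$. The vector $e_q$ has total $F_z=2F-q$, so $\hat g$ does not couple different $q$, and $\sum_qb_q=U(\pi)$.

We group the waves into diameters of the ring. Diameter $l$ has direction $\varphi_l\in[0,\pi)$ and amplitudes $a_{l\pm}$ at $\pm\mathbf k_l$, either of which may vanish. Define

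$$N_l=|a_{l+}|^2+|a_{l-}|^2,\quad N_lz_l=|a_{l+}|^2-|a_{l-}|^2,\quad N_lr_le^{i\chi_l}=2a_{l+}a_{l-},\tag{15}$$

where $r_l\ge0$ and $z_l^2+r_l^2=1$.

A nonzero sum of two unit vectors determines the unordered pair. Hence each nonzero Fourier component of $\psi\otimes\psi$ comes from one pair of waves, while the zero component collects all diameters. This is the usual structure of scattering on the ring [8,9]. Parseval's identity gives

$$E=U(0)\sum_j|a_j|^4+4{\sum_{i<j}}'|a_ia_j|^2U(\varphi_i-\varphi_j)+\sum_qb_q\Big|\sum_lN_lr_le^{i(\chi_l+q\varphi_l)}\Big|^2,\tag{16}$$

where the prime excludes opposite waves. In particular, $E_P=U(0)$ and $E_S=U(0)/2+U(\pi)$.

For a pair of diameters, put $\theta=\varphi_l-\varphi_m$ and $\chi=\chi_l-\chi_m$. Equation (16) becomes

$$E=\sum_lN_l^2(z_l^2E_P+r_l^2E_S)+\sum_{l\ne m}N_lN_mV_{lm},$$

$$V_{lm}=(1+z_lz_m)U(\theta)+(1-z_lz_m)U(\pi-\theta)+r_lr_m\sum_qb_q\cos(\chi+q\theta).$$

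We now absorb the diagonal terms into two squares. With $\Pi_P=\sum_lN_lz_le^{i\varphi_l}$ and $\Pi_S=\sum_lN_lr_le^{i\chi_l}$, we obtain

$$\mathcal R\equiv E-E_*N^2=\delta_P|\Pi_P|^2+\delta_S|\Pi_S|^2+\sum_{l\ne m}N_lN_mR_{lm},\tag{17}$$

where $R_{lm}=V_{lm}-E_*-\delta_Pz_lz_m\cos\theta-\delta_Sr_lr_m\cos\chi$.

The numbers $\omega_0=r_lr_m$ and $\omega_\pm=(1-r_lr_m\pm z_lz_m)/2$ sum to one, and are nonnegative by the Cauchy-Schwarz inequality. In terms of them,

$$R_{lm}=\omega_+X(\theta)+\omega_-X(\pi-\theta)+\omega_0Y(\theta,\chi),\tag{18}$$

with

$$X(\theta)=2U(\theta)-E_*-\delta_P\cos\theta,$$

$$Y(\theta,\chi)=U(\theta)+U(\pi-\theta)-E_*-\delta_S\cos\chi+\sum_qb_q\cos(\chi+q\theta).$$

The problem with arbitrarily many waves is thereby reduced to the following statement.

**Lemma.** *The functions $X$ and $Y$ are nonnegative. Suppose that only one of $\delta_P,\delta_S,\delta_\square$ vanishes. Then $X=0$ only if $\delta_S=0$ and $\cos\theta=-1$, and $Y=0$ only if $\delta_\square=0$, $\cos\theta=0$, and $\cos\chi=-1$.*

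### C. Proof of the lemma

We write $\tau=\sin^2(\theta/2)$.

#### 1. spin-1/2

From Eqs. (2) and (3),

$$U=G_\uparrow+G_\downarrow+G_\times(1-\tau),\qquad b_0=G_\uparrow,\qquad b_2=G_\downarrow .$$

Therefore $X=E_P(1-\tau)+2\delta_S\tau$, which has the stated properties. Moreover,

$$Y=\tfrac12E_P+\delta_S+(G_\uparrow-\delta_S)\cos\chi+G_\downarrow\cos(\chi+2\theta).$$

This is an affine function of the point $(\cos\chi,\cos(\chi+2\theta))$ in $[-1,1]^2$. Its values at the corners $(1,1)$, $(1,-1)$, $(-1,-1)$, and $(-1,1)$ are, respectively,

$$E_S,\qquad\tfrac12E_P+G_\uparrow-G_\downarrow,\qquad\delta_P+\delta_S,\qquad2\delta_\square .$$

All four are nonnegative, and the first three are positive when only one $\delta_i$ vanishes. The last corner corresponds to $\cos\chi=-1$ and $\cos\theta=0$. This proves the lemma for spin ½.

#### 2. spin-1

Here $W=n^2-\beta|2\psi_1\psi_{-1}-\psi_0^2|^2$. For the pair $\zeta(0),\zeta(\theta)$, the overlap has modulus $1-\sigma\tau$ and the polarized singlet amplitude has modulus $\sigma\tau$. With $u=(\alpha-\beta)/2$, we obtain

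$$U=1-\sigma\tau+u\sigma^2\tau^2,\qquad b_0=c^8,\quad b_2=\sigma^2(u-\tfrac18),\quad b_4=s^8 .$$

It follows that

$$X=(1-\tau)^2+2(1-\sigma+\delta_P)\tau(1-\tau)+2\delta_S\tau^2,$$

which has the stated properties.

Next put $t=\cos2\theta$. Then $Y=D(t)+\mathrm{Re}\,[e^{i(\chi+2\theta)}Z]$, where

$$D=2-\sigma-E_*+\tfrac14u\sigma^2(3+t),\qquad Z=(b_0-\delta_S)e^{-2i\theta}+b_2+b_4e^{2i\theta}.$$

Using $c^8+s^8=1-\sigma+\sigma^2/8$, we find

$$\begin{aligned}Y(0,0)&=E_S,&Y(\tfrac\pi2,0)&=\tfrac12(1-\sigma)(3+\sigma)+\tfrac32\beta\sigma^2,\\ Y(0,\pi)&=\delta_P+\delta_S,&Y(\tfrac\pi2,\pi)&=2\delta_\square .\end{aligned}\tag{19}$$

At $t=\pm1$, $Y$ is affine in $\cos\chi$, so Eq. (19) proves the claims there. It also gives $D(\pm1)>0$, and hence $D>0$ on $[-1,1]$.

It remains to show that $P(t)=D^2-|Z|^2$ is positive for $|t|<1$. This is a quadratic polynomial whose $t^2$ coefficient is $u^2\sigma^4/16-4(b_0-\delta_S)b_4$. Since $4b_0b_4=\sigma^4/64$ and $\frac14-u^2=\alpha\beta$,

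$$P(t)=\frac{1+t}2P(1)+\frac{1-t}2P(-1)+\Big(\frac{\alpha\beta\sigma^4}{16}-4\delta_Ss^8\Big)(1-t^2).$$

By Eq. (19), $P(-1)=Y(\frac\pi2,0)Y(\frac\pi2,\pi)\ge0$. Using $E_*+\delta_P=1$, we also have

$$P(1)=E_S(\delta_P+\delta_S)=\delta_S+\delta_S^2+E_*\delta_P\ge\delta_S .$$

Finally, $h\ge0$ implies $s^8\le1/16$, so that $4\delta_Ss^8(1-t^2)\le\delta_S(1+t)/2$. Therefore

$$P(t)\ge\frac{\alpha\beta\sigma^4}{16}(1-t^2)>0,$$

which completes the proof of the lemma.

### D. Proof of Theorem 1

By the lemma, every term of Eq. (17) is nonnegative. This proves the inequality. Now suppose that only one $\delta_i$ vanishes, and that $\mathcal R=0$ and $N=1$.

Distinct diameters have $\cos\theta\ne\pm1$. If $\delta_\square>0$, all $R_{lm}$ are thus positive, and only one diameter is occupied. When $\delta_P=0$, the condition $\Pi_S=0$ gives a plane wave. When $\delta_S=0$, the condition $\Pi_P=0$ gives a stripe.

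If $\delta_\square=0$, both $\Pi_P$ and $\Pi_S$ vanish, which is impossible for a single diameter. By Eq. (18), any two occupied diameters are perpendicular and have $r_l=r_m=1$ and $\chi=\pi$. There are therefore exactly two, and $\Pi_S=0$ makes their weights equal. The three remaining phases are removed by a gauge transformation and a translation, so the state is a copy of $\psi_\square$. ∎

## V. Ground states of the full Gross-Pitaevskii functional

### A. Exact combined symmetry and topological charge

An arbitrarily small correction can fill a singular core and, by Eq. (6), remove its charge. Closeness to $\psi_\square$ is therefore not enough to fix $Q$. We need the symmetry to be exact.

**Theorem 2.** *Fix $L$ and couplings in the square phase. For all sufficiently small $\lambda>0$ and $\mu\ge0$, ground states exist. Each is a copy of a state $\psi=\psi_\square+O(\lambda+\mu)$ that is exactly invariant under $\mathcal G$, satisfies Eq. (12), and has the same zeros as $\psi_\square$. Its charge per $2\pi\times2\pi$ cell is*

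$$Q=-2\quad(F=\tfrac12),\qquad Q=-\frac{4\cos\vartheta}{1+\cos^2\vartheta}+O(\lambda+\mu)\ne0\quad(F=1).\tag{20}$$

*If instead $E_P$ or $E_S$ is strictly lowest, the ground states for small $\lambda,\mu$ have no zeros, and $Q=0$.*

The proof is an equivariant Lyapunov-Schmidt reduction [14]. Constants in this subsection may depend on $L$.

(1) *Reduction to the ring.* The Gagliardo-Nirenberg inequality gives $\langle n^2\rangle\le C(1+T)$. For small $\lambda$, we thus have $\mathcal E\ge T/2-C\lambda$. Minimizers exist by the compact embedding $H^1\subset L^6$, and comparison with a ring state gives $T=O(\lambda)$.

The kernel of $H_0-\epsilon_0$ is the finite-dimensional space of ring states that fit in the box. Write $\psi=(1-\|\phi\|_2^2)^{1/2}\xi+\phi$, where $\xi$ is a unit vector in the kernel and $\phi$ is orthogonal to the kernel. Then $T\ge C^{-1}\|\phi\|_{H^1}^2$.

By the implicit function theorem, $\partial_\phi\mathcal E=0$ has a unique small solution $\phi(\xi,\lambda,\mu)=O(\lambda)$. It is smooth and, being unique, respects all symmetries of the box. Elliptic regularity of the GP equation upgrades the bound to $\phi=O(\lambda)$ in $C^2$ for ground states.

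Substitution gives a reduced energy $E_{\rm red}(\xi)=\mathcal E/\lambda$, which equals $E(\xi)+O(\lambda+\mu)$ in $C^2$. For a ground state, $\xi$ minimizes $E_{\rm red}$, and is therefore close to a minimizer from Theorem 1.

The plane wave has density one, and the stripe has density $1+(\cos\vartheta)^{2F}\cos2x>0$. In these phases the ground state has no zeros, and Eq. (6) gives $Q=0$.

(2) *Nondegeneracy.* In the square phase, the box admits finitely many orientations of $\psi_\square$. We fix one and align the axes with it. Gauge transformations and translations generate a three-dimensional orbit of minimizers. Coordinates transverse to this orbit are $z_1$, $z_2$, $N_1-N_2$, $\chi-\pi$, and the amplitudes on the other diameters, whose total weight we call $N'$.

The lemma gives $X\ge C^{-1}$ and $Y(\frac\pi2,\chi)=Y(\frac\pi2,0)\cos^2(\chi/2)$ with $Y(\frac\pi2,0)>0$. It also gives $R_{1l}\ge C^{-1}$ for $l\ne1,2$. In addition,

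$$1-r_1r_2\ge\tfrac12(z_1^2+z_2^2),\qquad|\Pi_S|\ge|N_1r_1-N_2r_2|-N' .$$

Near the orbit, Eqs. (17) and (18) therefore imply

$$E-E_*\ge C^{-1}\left[z_1^2+z_2^2+(N_1-N_2)^2+(\chi-\pi)^2+N'\right].\tag{21}$$

The transverse Hessian of $E$ is thus positive definite.

(3) *Symmetry.* Consider the slice of the unit sphere through $\psi_\square$ that is orthogonal to the orbit. Every nearby orbit meets it. By Eq. (21), $E_{\rm red}$ has exactly one critical point on the slice near $\psi_\square$, at a distance $O(\lambda+\mu)$.

The operation $\mathcal G$ and the translations in Eq. (12), combined with their sign change, are unitary symmetries. They fix $\psi_\square$ and preserve its orbit. Hence they preserve the slice and fix its unique critical point. They then fix $\phi$ as well, and so the full state $\psi$.

(4) *Charge.* Equation (8) now applies, with $A=c^{2F}+O(\lambda+\mu)$ and, for spin 1, $B=s^2+O(\lambda+\mu)$. By Eq. (12), the same expansion holds up to a sign at every zero of $\psi_\square$. The $C^2$ bound excludes further zeros in discs of fixed radius around these points. Outside the discs, $|\psi_\square|$ is bounded below, so $\psi$ does not vanish there.

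There are thus two zeros per cell, and Eqs. (6) and (9) give Eq. (20). The spin-1 charge is nonzero because Eq. (14) requires $h>0$. ∎

### B. Large systems

We next show that the square pattern is not imposed by the box. For a radius $\rho_0$, let $\Delta(\boldsymbol\rho)$ be the mean-square distance of $\psi$ from the nearest copy of $\psi_\square$, measured on the disc of radius $\rho_0$ about $\boldsymbol\rho$.

**Theorem 3.** *For every $\varepsilon,\rho_0>0$ there is a $\lambda_0\in(0,1)$, independent of $L$, with the following property. If*

$$\mu\le\lambda_0,\qquad\lambda\min(L^2,\mu^{-1})\le\lambda_0,\tag{22}$$

*then ground states exist and satisfy $|\mathcal E/\lambda-E_*|\le\varepsilon$. In the square phase, they also satisfy $\langle\Delta\rangle\le\varepsilon$.*

For $\mu=0$, Eq. (22) asks only that the product of atom number and coupling be small, however many cells the box contains. For $\lambda\ll\mu\ll1$, it allows $L\to\infty$ at fixed density. A stabilizing term is necessary in that limit if $g_{\downarrow\downarrow}<0$, since the attractive component would otherwise collapse.

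The proof applies Eq. (17) pointwise to slowly varying amplitudes. It uses the $L^4$ orthogonality method of Fefferman and Córdoba [15]. Let $K$ be a large integer and $\eta=K^{-1/4}$. Constants $C$ are independent of $K$, $L$, $\lambda$, and $\mu$, while $C_K$ may depend on $K$.

(1) *Resonances near the ring.* Consider finitely many disjoint closed arcs, forming a family symmetric under $\mathbf k\to-\mathbf k$. Let $\mathbf k_1+\mathbf k_2=\mathbf k_3+\mathbf k_4$, with each momentum within a distance $d$ of an arc. If $d$ is small enough, then either the two pairs belong to the same pair of arcs, or each pair belongs to opposite arcs. This holds for $d=0$, and follows for small $d$ by compactness.

For scalar or spinor functions $A_j$ with spectra in these neighborhoods, only the direct, exchange, and opposite-pair terms survive in a quartic average. Hence

$$\Big\|\sum_jA_j\Big\|_4^4\le3\Big\langle\Big(\sum_j|A_j|^2\Big)^2\Big\rangle .\tag{23}$$

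Cut the ring into $2K^2$ equal arcs, labeled by $\nu$. Take a smooth angular partition of unity at this scale, whose $\nu$th member equals one on the middle third of arc $\nu$ and extends only into the adjacent thirds of its neighbors.

For each residue $\nu_0$ modulo $K$, call the $2K$ members with $\nu\equiv\nu_0$ *gaps*, and the $2K$ sums of members between consecutive gaps *blocks*. The gaps have disjoint, inversion-symmetric supports, and so do the blocks. We fix $d\le K^{-2}$ so that the resonance property holds for all these families.

(2) *Modes away from the ring.* Let $\zeta(\mathbf k)$ be the lowest-band spinor, which is smooth near the ring. Multiply the lowest-band amplitude of $\psi$ by a smooth cutoff with values in $[0,1]$, equal to one for $|k-1|\le d/2$ and to zero for $|k-1|\ge d$. Call the resulting scalar function $f$, and put

$$\psi'=\zeta(\mathbf p)f,\qquad\psi''=\psi-\psi' .$$

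The dispersion gives $\|\psi''\|_{H^1}^2\le C_KT$. We also have $\|\psi''\|_2\le1$ and, since the cutoff has an integrable kernel, $\|\psi''\|_6\le C_K\|\psi\|_6$. The Gagliardo-Nirenberg and Hölder inequalities yield, respectively,

$$\|\psi''\|_4^4\le C_KL^2T,\qquad\|\psi''\|_4^4\le C_KT^{1/2}\langle n^3\rangle^{1/2}.$$

Under Eq. (22), one or the other of these implies

$$\lambda\|\psi''\|_4^4\le C_K\sqrt{\lambda_0}\,\big(T+\lambda\mu\langle n^3\rangle\big).\tag{24}$$

(3) *Local amplitudes.* Let $f=\sum_\nu f_\nu$ be the angular decomposition, and put $\Phi_\Lambda=\Lambda^{-2}(1+\rho^2/\Lambda^2)^{-2}$, which has integral $\pi$. We use the classical estimate [16]

$$\sum_\nu|f_\nu|^2\le C\,\Phi_{K^2}*|f|^2 .\tag{25}$$

To verify it, extend the angular multipliers off the annulus to bumps of size $K^{-2}$ with bounded overlap. Take any linear combination of the bumps whose coefficient vector has unit norm. By Plancherel's theorem, its kernel $J$ satisfies $\int|J|^2/\Phi_{K^2}\le C$. Applying the Cauchy-Schwarz inequality to $J*f$ and optimizing the coefficients gives Eq. (25).

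Apply Eq. (23) to the gaps, sum over the $K$ residues, and use Eq. (25). For some residue, the sum $f_{\rm gap}$ of the gaps then obeys $\|f_{\rm gap}\|_4\le C\eta\|f\|_4$. For this residue, denote the blocks of $f$ by $a_j(\boldsymbol\rho)$ and their central directions by $\varphi_j$. Define

$$\Psi=\sum_ja_j(\boldsymbol\rho)\zeta(\varphi_j),\qquad N(\boldsymbol\rho)=\sum_j|a_j(\boldsymbol\rho)|^2 .$$

For large $K$, Eq. (23) bounds both $\|f\|_4^4$ and $\|\Psi\|_4^4$ by $C\langle N^2\rangle$.

Each block has diameter $O(1/K)$. Multiplying $\zeta(\mathbf k)-\zeta(\varphi_j)$ by a bump of that size gives

$$\big|[\zeta(\mathbf p)-\zeta(\varphi_j)]a_j\big|\le CK^{-1}\Phi_K*|a_j| .$$

Also $\|\zeta(\mathbf p)f_{\rm gap}\|_4\le C\|f_{\rm gap}\|_4$. Equation (23), with the Minkowski and Young inequalities, now yields

$$\|\psi'-\Psi\|_4\le C\eta\langle N^2\rangle^{1/4}.\tag{26}$$

(4) *Energy.* By the resonance property, the terms surviving in $\langle W(\Psi)\rangle$ are exactly the monomials of $E(a)$. Thus

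$$\langle W(\Psi)\rangle=\langle E(a(\boldsymbol\rho))\rangle=E_*\langle N^2\rangle+\langle\mathcal R\rangle .$$

Since $W$ is quartic, $|W(\psi)-W(\Psi)|\le C\eta|\Psi|^4+C\eta^{-3}|\psi-\Psi|^4$. We combine this with Eqs. (24) and (26), and choose $\lambda_0$ small depending on $K$. Every normalized state then satisfies

$$\mathcal E\ge\tfrac12T+\lambda\left[(E_*-C\eta)\langle N^2\rangle+\langle\mathcal R\rangle\right].\tag{27}$$

This bound gives the existence of minimizers.

The best of the three trial states has $\mathcal E\le\lambda(E_*+C\mu)$. A ground state therefore has $\langle N^2\rangle\le C$ and $T\le C\lambda\le C\lambda_0$. For small $\lambda_0$, it follows that $\langle N\rangle=\|\Psi\|_2^2=1+O(\eta)$. Returning to Eq. (27), we conclude that

$$\mathcal E/\lambda=E_*+O(\eta),\qquad\langle(N-1)^2\rangle+\langle\mathcal R\rangle=O(\eta).\tag{28}$$

This proves the energy statement.

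(5) *Local pattern.* Assume the square phase, and let $N'$ be the weight outside the two heaviest diameters. Among any three diameters, two make an angle of at most $\pi/3$, and for that pair $R_{lm}\ge C^{-1}$. Summing over distinct triples gives

$$NN'^2\le\sum_{l,m,m'\ {\rm distinct}}N_lN_mN_{m'}\le CN\mathcal R .$$

Hence $\langle N'\rangle=O(\eta^{1/2})$. Discarding the weight $N'$ changes $\mathcal R$ by $O(NN')$.

For two diameters, Eq. (17) is a continuous function of $(N_1,N_2,z_1,z_2,\theta,\chi)$, including at $\theta=0$. For $N=1$ it vanishes only at the values of $\psi_\square$. By Eq. (28) and compactness, the parameters of the two heaviest diameters approach these values as $K\to\infty$, outside a vanishing fraction of the box.

To pass from the amplitudes to the wave function, we freeze them at $\boldsymbol\rho$ and define

$$\Psi_{\boldsymbol\rho}(\boldsymbol\rho')=\sum_ja_j(\boldsymbol\rho)e^{i\mathbf k_j\cdot\boldsymbol\rho'}\zeta(\varphi_j).$$

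Fix a small $\gamma>0$ and consider the disc $|\boldsymbol\rho'|\le\gamma K$. By Parseval's identity, replacing $\psi(\boldsymbol\rho+\boldsymbol\rho')$ with $\Psi_{\boldsymbol\rho}(\boldsymbol\rho')$ produces a squared error $O(\gamma^2+\eta^2)$ on average over $\boldsymbol\rho$.

The $\mathbf k_j$ are separated by at least $1/K$. Majorizing the disc by a Gaussian of width $K$ shows that the discarded waves have mean square at most $C\gamma^{-2}N'$ on the disc.

What remains is a four-wave state whose six parameters are unchanged by translation. For all but a vanishing fraction of $\boldsymbol\rho$, it is within $o(1)$ of a copy of $\psi_\square$ on every disc of radius $\rho_0$. For the other $\boldsymbol\rho$, the squared distance is at most $C(1+N)$, which contributes $o(1)$ because $\langle N^2\rangle\le C$.

Averaging over the discs of radius $\rho_0$ centered in $|\boldsymbol\rho'|\le\gamma K/2$ gives $\langle\Delta\rangle\le C\gamma^2+o(1)$ as $K\to\infty$. Choosing first $\gamma$, then $K$, and then $\lambda_0$ completes the proof. ∎

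## VI. Conclusions

We have obtained the weak-coupling phase diagrams of homogeneous Rashba BECs with spin ½ and with antiferromagnetic spin 1. Besides the plane wave and the stripe there is exactly one further phase, a square lattice of singular vortices, which occupies the regions (13) and (14).

Of the two skyrmion crystals proposed in Ref. [3], the square one is thus a ground state for an open set of contact couplings, with $|Q|=2$ exactly. The hexagonal one is not selected in any of the three phases. For spin 1, the interaction of Ref. [3] together with a Zeeman field gives a ground-state lattice whose charge varies with the field. Without explicit breaking of time reversal the square phase is absent, which is consistent with the zero charges reported in Ref. [3].

The exact symmetry and charge are proved for couplings below a threshold that depends on the box. Uniformly in the size, we have proved the leading-order energy and the local square pattern, but not long-range crystalline order or the persistence of exact zeros. These questions remain open, as does the effect of quantum fluctuations.
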